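\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\NIL}{NIL}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ob}{ob}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\VCyc}{\mathcal{VC}yc}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{Th*}{Theorem}
\newtheorem*{Main}{Main Theorem}
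\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Torsion in Nil-Groups and the Relative Assembly Map:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grunewald proved that, for the $K$-theory of integral group rings, the
assembly map from finite to virtually cyclic subgroups is rationally
bijective, and bijective in negative degrees. We give a short proof. Its
core is that the Nil-groups of a group of order $n$ are $n$-primary
torsion, which we derive directly from Quillen's additivity, resolution and
d\'evissage theorems. Multiplying nilpotent endomorphisms by $n$ induces
the zero map on these groups, and the binomial theorem shows that the
kernel of this map is $n$-primary torsion. No localization sequence, Witt
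vector module structure or induction theorem is used. In an independent
final section we also give a short proof of Grunewald's localization
theorem.
\end{abstract}

\section{Introduction}

Nil-groups are the correction terms in the splitting theorems of algebraic
$K$-theory. For a ring $\La$ with an automorphism $\al$, the \emph{Farrell
Nil-groups} appear in the decomposition
\begin{equation}\label{fund}
K_{i+1}(\La_\al[t]) \cong K_{i+1}(\La) \op \Nil_i(\La;\al), \qquad i\in\zz,
\end{equation}
where $\La_\al[t]$ is the twisted polynomial ring with $\la t=t\al(\la)$
\cite{Wa1,Gra}; see \cite[Sections 2.2 and 3.1]{DKR} for all degrees. For
$\al=\mathrm{id}$ they are the \emph{Bass Nil-groups}. The \emph{Waldhausen
Nil-groups} play the corresponding role for amalgamated products
\cite{Wa1}. Grunewald \cite{Gru} showed that the Nil-groups attached to
virtually cyclic groups are torsion, and deduced the Main Theorem stated
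below. The purpose of this paper is to prove it by a shorter and more
elementary route.

\subsection*{Operations on Nil-Groups}

For a positive integer $n$, let $\sigma_n$ be the operation on
$\Nil_i(\La;\al)$ induced by $(P,\nu)\mapsto(P,n\nu)$. The proof rests on
two statements, valid for $i\geq0$.
\begin{enumerate}
\item \emph{If $\La=\zz H$ with $|H|=n$, then $\sigma_n=0$}
(Proposition~\ref{zero}). Multiplication by $n$ on a module $M$ factors
through $\zz H\ot_\zz M$, which has finite projective dimension even when
$M$ does not. This makes $\sigma_n$ factor through the Nil-group of
\emph{all} finitely generated modules, which vanishes by d\'evissage.
\item \emph{For every ring, the kernel of $\sigma_n$ is $n$-primary
torsion} (Proposition~\ref{kernel}). The cokernel of $(z-\nu)^m$ on $P[z]$
represents $m$ times $(P,\nu)$. If $\nu^N=0$ and $m=n^{2N}$, then
$(z-\nu)^m$ is an integral polynomial in $z$ and $n\nu$.
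\end{enumerate}

We have not found the first statement, or this way of proving torsion, in
the literature. The ingredients are known. The factorization of $n$ is
Maschke's averaging argument. The rule that $ab$ and $ba$ have the same
Nil-class (Lemma~\ref{swap}) is the mechanism of the Nil-Nil theorem of
Davis, Khan and Ranicki \cite{DKR}, and a special case occurs in
\cite[Lemma 5.6]{Gru}. Lemma~\ref{quillen} is the usual proof that regular
rings have trivial Nil-groups. The second statement isolates, and proves
directly, the one consequence that we need of the Witt vector calculus of
Stienstra and Weibel \cite{Sti,We1}. Companion matrices and the filtration
by nilpotency degree come from that calculus and from Farrell \cite{Fa}.

\subsection*{Torsion Results}

A ring is \emph{regular} if it is left noetherian and its finitely
generated left modules have finite projective dimension. An abelian group
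is \emph{$n$-primary torsion} if each element is killed by a power of $n$.

\begin{Th*}
Let $R$ be a ring and let $G_0$ be a subgroup of finite index $n$ in a
group $G$ such that $RG_0$ is regular. For all ring automorphisms $\al$,
$\beta$, $\gamma$ of $RG$ and all $i\in\zz$, the groups $\Nil_i(RG;\al)$
and $\Nil_i(RG;RG_\beta,RG_\gamma)$ are $n$-primary torsion.
\end{Th*}

This contains Grunewald's theorem on polycyclic-by-finite groups
\cite[Theorem 5.9]{Gru}, in which $\al$ and $\beta\circ\gamma$ must have
finite order and these orders enter the conclusion. For Bass Nil-groups of
finite groups the result goes back to Weibel \cite{We1}, and Farrell
Nil-groups of finite groups were treated by Kuku and Tang \cite{KT}.
Chinburg, Pappas and Taylor \cite{CPT} have recently shown, using
pro-excision and trace methods, that the Nil-groups of $\zz H$ for finite
$H$ even have finite exponent. Our argument does not bound the exponent.

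\subsection*{The Farrell-Jones Conjecture}

Let $H^G_*(-;\bK_R)$ be the equivariant homology theory of Davis and L\"uck
\cite{DL}, and let $\Fin$ and $\VCyc$ be the families of finite and of
virtually cyclic subgroups. According to the Farrell-Jones conjecture,
$K_i(RG)$ should be the homology of the classifying space $E_{\VCyc}(G)$;
see \cite{LR}. The following result \cite[Theorem 5.11]{Gru} allows one to
use $E_{\Fin}(G)$ instead.

\begin{Main}[Grunewald]
For every group $G$, the relative assembly map
\[
A_{\Fin\to\VCyc}\colon H_i^G(E_{\Fin}(G);\bK_\zz)\to
H_i^G(E_{\VCyc}(G);\bK_\zz)
\]
is rationally bijective for all $i\in\zz$ and bijective for $i<0$.
\end{Main}

The original proof constructs a localization sequence for Nil-categories,
Frobenius and Verschiebung operations, a Witt vector module structure, and
transfer maps that make the automorphisms inner. L\"uck and Steimle
\cite[Theorem 0.3]{LS} extended the rational statement to regular
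coefficient rings. L\"uck \cite{Lue}, building on \cite{HL}, showed that
only certain primes need to be inverted, by combining Frobenius and
Verschiebung operations with induction theorems. The two statements above
replace all of these tools. They also give L\"uck's refinement for
untwisted coefficient rings (Theorem~\ref{main}).

We quote Quillen's basic theorems, the splitting theorems through which
Nil-groups enter the problem, and Bass's formal properties of negative
$K$-theory. The integral statement also needs the vanishing of the lower
Nil-groups, due to Farrell and Jones \cite{FJ}. We include a version of
their argument, which uses a classical criterion for hereditary orders.

\subsection*{Nil-Groups and Localization}

The Main Theorem no longer depends on the localization theorem
\cite[Corollary 3.19]{Gru}, which generalizes a result of Vorst \cite{Vo}.
However, the rule relating $ab$ and $ba$ shortens its proof as well.

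\begin{Th*}[Grunewald]
Let $s$ be a central non zero divisor in a ring $R$, and let $X$ be a left
flat $R$-bimodule with $sx=xs$ for all $x\in X$. Let $t$ act on
$\Nil_i(R;X)$ by $(P,\nu)\mapsto(P,s\nu)$. Then for all $i\in\zz$
\[
\zz[t,t^{-1}]\ot_{\zz[t]}\Nil_i(R;X)\cong\Nil_i(R_s;X_s).
\]
The same holds for both kinds of Waldhausen Nil-groups and for End-groups.
\end{Th*}

The proof is in Section~\ref{secloc}. Like \cite{Gru}, which follows
Grayson and Staffeldt, it applies Quillen's Theorem~A to categories of
lattices. It needs no torsion modules, resolutions or localization
sequence. Instead we show that a simplicial space is homotopically
constant, a device familiar from \cite[Section 1.4]{Wa2} and \cite{DM}. The
module structures and non-finiteness results of \cite{Gru} are neither used
nor reproved here.

\section{Nil-Groups}

\subsection{Nil-Groups and Nil-Categories}

Until Section~\ref{secloc}, modules are left modules. Fix a ring $\La$ and
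an automorphism $\al$. An additive map $\nu$ between $\La$-modules is
\emph{$\al$-semilinear}, or just \emph{semilinear}, if
$\nu(\la x)=\al(\la)\nu(x)$. We write $\bP(\La)$ for the category of
finitely generated projective modules.

\begin{De}[Farrell Nil-groups]
Let $\cC$ be an essentially small full subcategory of $\La$-modules which
contains $0$ and is closed under extensions. The exact category $\NIL(\cC)$
consists of pairs $(M,\nu)$ with $M\in\cC$ and $\nu$ a nilpotent semilinear
endomorphism of $M$. Morphisms are linear maps commuting with $\nu$, and
exactness is tested on the underlying modules. For $i\geq0$ put
\[
\Nil_i(\cC):=\Coker\big(K_i(\cC)\to K_i(\NIL(\cC))\big),\qquad
\Nil_i(\La;\al):=\Nil_i(\bP(\La)),
\]
where the map is induced by the \emph{zero section} $M\mapsto(M,0)$.
\end{De}

The forgetful functor splits the zero section, so $\Nil_i(\cC)$ is also the
kernel of the forgetful map. For $i<0$, Nil-groups of every kind are
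defined by applying $\Nil_0$ to the suspension ring
$\Sigma^{-i}\La=\Sigma^{-i}\zz\ot\La$, as in \cite{Gru,DKR}.

\begin{Rem}[Waldhausen Nil-groups]\label{wald}
For automorphisms $\beta,\gamma$ of $\La$, the groups
$\Nil_i(\La;\La_\beta,\La_\gamma)$ are formed in the same way from
quadruples $(P,Q,p,q)$. Here $P,Q\in\bP(\La)$, the map $p\colon P\to Q$ is
$\beta$-semilinear, $q\colon Q\to P$ is $\gamma$-semilinear, and $qp$ is
nilpotent. Such a quadruple is the same as the $\La\times\La$-module
$P\op Q$ with the nilpotent endomorphism $(x,y)\mapsto(qy,px)$, which is
semilinear for $\theta(\la,\mu)=(\gamma(\mu),\beta(\la))$. Since suspension
preserves finite products,
\[
\Nil_i(\La;\La_\beta,\La_\gamma)=\Nil_i(\La\times\La;\theta)
\qquad\text{for all } i\in\zz.
\]
\end{Rem}

We use the following results of Quillen \cite[\S\S2--5]{Qu}.
\begin{itemize}
\item \emph{Colimits.} $K_i$ commutes with filtered colimits of exact
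categories.
\item \emph{Additivity.} If an exact functor has a finite admissible
filtration whose quotients are exact functors, then it induces on $K_i$ the
sum of the maps induced by the quotients.
\item \emph{Resolution.} A full subcategory of an exact category $\cB$ has
the same $K$-groups as $\cB$ if it is closed under extensions and kernels
of admissible epimorphisms, and every object of $\cB$ has a finite
resolution by its objects.
\item \emph{D\'evissage.} A full subcategory of an abelian category $\cB$
has the same $K$-groups as $\cB$ if it is closed under subobjects,
quotients and finite sums, and every object of $\cB$ has a finite
filtration with quotients in it.
\end{itemize}

\subsection{Two Lemmas}

For a module $M$ and $j\in\zz$, let $M^{(j)}$ be $M$ with $\la$ acting as
$\al^j(\la)$. If $M$ is finitely generated projective, so is $M^{(j)}$. Put
\[
M[z]:=\bigoplus_{k\geq0}z^kM,\qquad \la\cdot z^kx:=z^k\al^{-k}(\la)x.
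\]
Thus $z^kM$ is a copy of $M^{(-k)}$, and multiplication by $z$ is
semilinear.

\begin{Le}\label{swap}
Let $U,V\colon\cB\to\cC$ be exact functors. Let $a\colon U\to V$ be a
natural linear map and $b\colon V\to U$ a natural semilinear map such that
$ba$ is nilpotent on each object. Then the functors $(U,ba)$ and $(V,ab)$
induce the same map $K_i(\cB)\to\Nil_i(\cC)$ for $i\geq0$.
\end{Le}

\begin{proof}
The endomorphism $\omega(u,v)=(b(au+v),0)$ of $U\op V$ is semilinear and
nilpotent. There are exact sequences of exact functors $\cB\to\NIL(\cC)$,
\begin{gather*}
0\to(U,ba)\to(U\op V,\omega)\to(V,0)\to0,\\
0\to(U,0)\to(U\op V,\omega)\to(V,ab)\to0.
\end{gather*}
The first consists of the inclusion and the projection. The second consists
of $u\mapsto(u,-au)$ and $(u,v)\mapsto au+v$. Now apply additivity, noting
that $(U,0)$ and $(V,0)$ factor through the zero section.
\end{proof}

\begin{Co}\label{twist}
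For $j\in\zz$ and $i\geq0$, the functor $(P,\nu)\mapsto(P^{(j)},\nu)$
induces the identity on $\Nil_i(\La;\al)$.
\end{Co}

\begin{proof}
The map $a=\nu\colon P^{(j)}\to P^{(j+1)}$ is linear, and
$b=\mathrm{id}\colon P^{(j+1)}\to P^{(j)}$ is semilinear. So $j$ and $j+1$
give the same map.
\end{proof}

For noetherian $\La$, let $\bM(\La)$ be the category of finitely generated
modules and $\bH(\La)$ the subcategory of those of finite projective
dimension.

\begin{Le}\label{quillen}
If $\La$ is left noetherian and $i\geq0$, then $\Nil_i(\bM(\La))=0$, and
the map $\Nil_i(\bP(\La))\to\Nil_i(\bH(\La))$ is bijective.
\end{Le}

\begin{proof}
An object $(M,\nu)$ of the abelian category $\NIL(\bM(\La))$ is filtered by
the submodules $\Ker\nu^k$, and $\nu$ is zero on the quotients. D\'evissage
gives the first claim.

Now let $M\in\bH(\La)$ and $\nu^N=0$. Choose a surjection
$\pi\colon Q\to M$ with $Q\in\bP(\La)$. Then $z^kx\mapsto\nu^k\pi(x)$ maps
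the object $(Q[z]/z^NQ[z],z)$ of $\NIL(\bP(\La))$ onto $(M,\nu)$. Unless
$M$ is projective, the kernel has smaller projective dimension than $M$. So
the resolution theorem applies to $\NIL(\bP(\La))\subseteq\NIL(\bH(\La))$,
as it does to $\bP(\La)\subseteq\bH(\La)$.
\end{proof}

\section{Operations on Nil-Groups}

In this section $i\geq0$ and $n$ is a positive integer. Recall that
$\sigma_n$ denotes the functor $(P,\nu)\mapsto(P,n\nu)$ and the
endomorphism of $\Nil_i(\La;\al)$ it induces.

\subsection{The Vanishing of $\sigma_n$ for Group Rings}

\begin{Pro}\label{zero}
Let $R$ be a ring and let $G_0\subseteq G$ be a subgroup of index $nd$,
where the integer $d$ is invertible in $R$. Suppose that $RG_0$ is regular.
Then $\sigma_n=0$ on $\Nil_i(RG;\al)$ for every ring automorphism $\al$ of
$RG$.
\end{Pro}

\begin{proof}
The ring $\La=RG$ is free of finite rank over $RG_0$ on either side. Hence
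it is left noetherian, and $\widehat M:=\La\ot_{RG_0}M$ defines an exact
functor $\bM(\La)\to\bH(\La)$. Consider the natural $\La$-linear maps
\[
\delta\colon M\to\widehat M,\quad
x\mapsto\frac1d\sum_{gG_0\in G/G_0}g\ot g^{-1}x,
\qquad
\ep\colon\widehat M\to M,\quad \la\ot x\mapsto\la x.
\]
They satisfy $\ep\delta=n$, so $(\delta\nu\ep)^k=n^{k-1}\delta\nu^k\ep$.
We therefore get an exact functor
\[
\Phi\colon\NIL(\bM(\La))\to\NIL(\bH(\La)),\qquad
(M,\nu)\mapsto(\widehat M,\delta\nu\ep),
\]
which is compatible with the zero sections. Apply Lemma~\ref{swap} with
$\cB=\NIL(\bP(\La))$, $a=\delta$ and $b=\nu\ep$. Since $ba=n\nu$ and
$ab=\delta\nu\ep$, the composites
\begin{gather*}
\Nil_i(\bP(\La))\xrightarrow{\ \sigma_n\ }\Nil_i(\bP(\La))
\longrightarrow\Nil_i(\bH(\La)),\\
\Nil_i(\bP(\La))\longrightarrow\Nil_i(\bM(\La))
\xrightarrow{\ \Phi\ }\Nil_i(\bH(\La))
\end{gather*}
agree. By Lemma~\ref{quillen}, the second composite is zero and the last
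arrow of the first is bijective.
\end{proof}

\subsection{The Kernel of $\sigma_n$}

Now $\La$ and $\al$ are arbitrary. For $(P,\nu)\in\NIL(\bP(\La))$, extend
$\nu$ to $P[z]$ by $\nu(z^kx)=z^k\nu(x)$. Then $z$ and $\nu$ are commuting
semilinear endomorphisms of $P[z]$.

Let $f\in\zz[X,Y]$ be homogeneous of degree $m\geq1$, with coefficient $1$
at $X^m$. The map $f(z,\nu)$ is $\al^m$-semilinear and commutes with $z$
and $\nu$. Its image is therefore a submodule stable under both. Put
\[
T_f(P,\nu):=\big(P[z]/f(z,\nu)P[z],\ z\big).
\]
Division with remainder shows that $f(z,\nu)$ is injective and that the
quotient is naturally $\bigoplus_{k<m}z^kP$ as a $\La$-module. On the
quotient, $z^m$ is $\nu$ times a polynomial in $z$ and $\nu$, so $z$ is
nilpotent. Hence $T_f$ is an exact endofunctor of $\NIL(\bP(\La))$. The
powers of $z$ filter $T_f(P,0)=(P[z]/z^mP[z],z)$ with quotients $(z^kP,0)$.
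By additivity, $T_f$ thus induces an endomorphism of $\Nil_i(\La;\al)$.

\begin{Le}\label{mult}
For $f=(X-Y)^m$, the operation $T_f$ is multiplication by $m$.
\end{Le}

\begin{proof}
The map $z^kx\mapsto\nu^kx$ identifies $T_{X-Y}(P,\nu)$ with $(P,\nu)$.
Filter $T_f(P,\nu)$ by the images of $(z-\nu)^j$. For $0\leq j<m$, the
injective map $(z-\nu)^j$ induces a natural bijection
\[
P[z]/(z-\nu)P[z]\longrightarrow(z-\nu)^jP[z]/(z-\nu)^{j+1}P[z],
\]
which is $\al^j$-semilinear and commutes with $z$. So the $m$ quotients of
the filtration are the objects $(P^{(-j)},\nu)$. Additivity and
Corollary~\ref{twist} give the claim.
\end{proof}

\begin{Pro}\label{kernel}
If $x\in\Nil_i(\La;\al)$ and $\sigma_n(x)=0$, then a power of $n$ kills $x$.
\end{Pro}

\begin{proof}
We may assume $n\geq2$. The objects of $\NIL(\bP(\La))$ with $\nu^N=0$ form
an exact category $\NIL_N$, since they are closed under extensions in the
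abelian category of all pairs with $\nu^N=0$. The union of the $\NIL_N$ is
$\NIL(\bP(\La))$, so $x$ comes from $K_i(\NIL_N)$ for some $N\geq1$.

Put $m=n^{2N}$. For $0<j<N$ and a prime $p$ dividing $n$, the identity
$j\binom mj=m\binom{m-1}{j-1}$ gives, for the $p$-adic valuation,
\[
v_p\binom mj\ \geq\ 2N\,v_p(n)-v_p(j)\ \geq\ j\,v_p(n).
\]
Therefore
\[
g(X,Y):=\sum_{j=0}^{N-1}(-1)^j\binom mj n^{-j}X^{m-j}Y^j
\]
has integer coefficients. If $\nu^N=0$, then $g(z,n\nu)=(z-\nu)^m$. So the
functors $T_{(X-Y)^m}$ and $T_g\circ\sigma_n$ are equal on $\NIL_N$, and
Lemma~\ref{mult} yields
\[
m\,x=T_g(\sigma_n(x))=0.\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Torsion Results}

\begin{Th}\label{torsion}
Let $R$, $G$, $G_0$ and $n$ be as in Proposition~\ref{zero}. For all ring
automorphisms $\al,\beta,\gamma$ of $RG$ and all $i\in\zz$, the groups
$\Nil_i(RG;\al)$ and $\Nil_i(RG;RG_\beta,RG_\gamma)$ are $n$-primary
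torsion.
\end{Th}

\begin{proof}
The hypotheses pass from $R$ to $R\times R$, so by Remark~\ref{wald} we
need only treat Farrell Nil-groups. For $i\geq0$, combine
Propositions~\ref{zero} and~\ref{kernel}.

For $i<0$ we use descending induction. By Bass's fundamental theorem,
$K_j(B)$ is a natural direct summand of $K_{j+1}(B[y,y^{-1}])$ for every
ring $B$ and $j\leq0$. By \eqref{fund}, $\Nil_i(RG;\al)$ is therefore a
direct summand of $\Nil_{i+1}(R[y,y^{-1}]G;\al)$, where $\al(y)=y$. The
hypotheses pass to $R[y,y^{-1}]$, since Laurent polynomial rings over
regular rings are regular. See \cite[Chapter XII]{Ba} for both facts.
\end{proof}

The theorem applies to $R=\zz$ and a poly-infinite cyclic group $G_0$,
because $\zz G_0$ is then regular \cite[1.5.11, 7.7.5]{MR}. For trivial $G$
it gives the familiar fact that all Farrell Nil-groups of a regular ring
vanish.

\subsection{Lower Nil-Groups of Orders}

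This subsection is needed only for the integral part of the Main Theorem.
The method is that of Farrell and Jones \cite{FJ}.

Let $\Ga$ be a $\zz$-order in a finite-dimensional semisimple
$\qq$-algebra $A$. For a prime $p$, let $J_p\subseteq\Ga$ be the preimage
of the Jacobson radical of $\Ga/p\Ga$. Then
$O_p:=\{x\in A\mid xJ_p\subseteq J_p\}$ is an order containing $\Ga$. We
use the classical criterion that $\Ga$ is hereditary if $O_p=\Ga$ for all
$p$ \cite[\S\S39--40]{Re}.

\begin{Pro}\label{lower}
Let $\La$ be a $\zz$-order in $A$ and $\al$ an automorphism of $\La$. Then
$\Nil_i(\La;\al)=0$ for $i\leq-2$.
\end{Pro}

\begin{proof}
Extend $\al$ to $A$. Every order containing $\La$ lies in the lattice dual
to $\La$ under the trace form. So there is an order $\Ga\supseteq\La$ which
is maximal subject to $\al(\Ga)=\Ga$. Its orders $O_p$ are also
$\al$-invariant, hence equal to $\Ga$. Thus $\Ga$ is hereditary, and in
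particular regular.

Choose an integer $c>0$ with $I:=c\Ga\subseteq\La$. The rings $\La$, $\Ga$,
$\La/I$, $\Ga/I$ form a Milnor square, and so do their twisted polynomial
rings. The Mayer-Vietoris sequence in lower $K$-theory
\cite[Chapter XII, \S8]{Ba} of the first square is a retract of that of the
second. By \eqref{fund}, we get for $i\leq-2$ an exact sequence
\[
\Nil_{i+1}(\Ga/I;\al)\to\Nil_i(\La;\al)\to
\Nil_i(\Ga;\al)\op\Nil_i(\La/I;\al).
\]
Here $\Nil_i(\Ga;\al)=0$ by regularity. The rings $\La/I$ and $\Ga/I$ are
finite, so their radicals are nilpotent $\al$-invariant ideals with regular
quotient. For $j\leq0$, dividing out a nilpotent ideal does not change
$K_j$. By \eqref{fund}, the Nil-groups of these two rings therefore vanish
in degrees $\leq-1$.
\end{proof}

\subsection{The Relative Assembly Map}

An infinite virtually cyclic group $V$ is of the form $H\rtimes\zz$ or
$G_1*_HG_2$, with $H$ finite and $[G_1:H]=[G_2:H]=2$ \cite[Lemma 2.5]{FJ}.
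Its finite subgroups are those subconjugate to $H$ in the first case, and
to $G_1$ or $G_2$ in the second. Waldhausen's splitting theorems
\cite{Wa1}, in the form given in \cite[Lemma 3.1]{DQR}, state that for
every ring $R$ and $i\in\zz$ the assembly map
\begin{equation}\label{assV}
H_i^V(E_{\Fin}(V);\bK_R)\to K_i(RV)
\end{equation}
is split injective, with cokernel
\[
\Nil_{i-1}(RH;\al)\op\Nil_{i-1}(RH;\al^{-1})
\qquad\text{or}\qquad
\Nil_{i-1}(RH;RH_\beta,RH_\gamma)
\]
respectively. Here $\al$, $\beta$, $\gamma$ are the conjugations by a
generator of $\zz$ and by elements of $G_1-H$ and $G_2-H$. For finite $V$,
the map \eqref{assV} is bijective.

The Main Theorem is contained in the case $R=\zz$ of the next result.

\begin{Th}\label{main}
Let $G$ be a group and $R$ a regular ring. Let $\cP$ be the set of primes
which are orders of elements of $G$ and are not invertible in $R$. Then
\[
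A_{\Fin\to\VCyc}\colon H_i^G(E_{\Fin}(G);\bK_R)\to
H_i^G(E_{\VCyc}(G);\bK_R)
\]
becomes bijective after tensoring with $\zz[\cP^{-1}]$, for all $i\in\zz$.
If $R=\zz$ and $i<0$, it is bijective.
\end{Th}

\begin{proof}
We omit $\bK_R$ from the notation. Let $E=E_{\Fin}(G)$, with cone $CE$.
Then $h_i(X):=H_i^G(X\times CE,X\times E)$ is a $G$-homology theory in $X$,
and there is a natural exact sequence
\begin{equation}\label{les}
H_{i+1}^G(X)\to h_{i+1}(X)\to H_i^G(X\times E)\to H_i^G(X)\to h_i(X).
\end{equation}
Let $V\subseteq G$ be virtually cyclic. We have
$G/V\times E\cong G\times_VE$, and $E$ is a model for $E_{\Fin}(V)$. So for
$X=G/V$ the third arrow of \eqref{les} is the map \eqref{assV}. This has
three consequences.
\begin{enumerate}
\item[(a)] The map $H_i^G(G/V)\to h_i(G/V)$ is surjective for all $i$.
\item[(b)] $h_i(G/V)\ot\zz[\cP^{-1}]=0$ for all $i$, by
Theorem~\ref{torsion} applied to $H$ and its trivial subgroup.
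\item[(c)] If $R=\zz$, then $h_i(G/V)=0$ for $i<0$, by Remark~\ref{wald}
and Proposition~\ref{lower} applied to $\zz H$ and $\zz H\times\zz H$.
\end{enumerate}
Now take $X=E_{\VCyc}(G)$. Then $X\times E$ is a model for $E_{\Fin}(G)$,
and the third arrow of \eqref{les} is $A_{\Fin\to\VCyc}$. All cells of $X$
have the form $G/V\times D^k$ with $V$ virtually cyclic. Induction over the
skeleta and passage to the colimit turn (b) into
$h_i(X)\ot\zz[\cP^{-1}]=0$. This proves the first claim.

Let $R=\zz$. In the same way, (c) shows that $h_i(X)=0$ for $i<0$ and that
$h_0(X^0)\to h_0(X)$ is surjective, where $X^0$ is the $0$-skeleton. By (a)
and naturality, $H_0^G(X)\to h_0(X)$ is then surjective. The second claim
now follows from \eqref{les}.
\end{proof}

\section{Nil-Groups and Localization}\label{secloc}

In this section modules are right modules, as in \cite{Gru}. Let $X$ be a
left flat $R$-bimodule and $F=-\ot_RX$. The category $\NIL(R;X)$ consists
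of pairs $(P,\nu)$ with $P\in\bP(R)$ and $\nu\colon P\to FP$ a linear map
such that some iterate $\nu^N\colon P\to F^NP$ is zero. The groups
$\Nil_i(R;X)$ are defined as before. This includes the Waldhausen groups
$\Nil_i(R;X,Y,Z,W)$, which belong to the ring $R\times R$ and the bimodule
$\left(\begin{smallmatrix}Z&Y\\X&W\end{smallmatrix}\right)$, and the groups
$\Nil_i(R;X,Y)$, where $Z=W=0$. For End-groups, omit the nilpotence
conditions throughout.

Fix a central non zero divisor $s\in R$ with $sx=xs$ for all $x\in X$.
(For $R\times R$ one uses $(s,s)$.) Then $X_s=R_s\ot_RX\ot_RR_s$ is the
ordinary localization of $X$, and $(FP)_s=P_s\ot_{R_s}X_s$.

\begin{De}
Let $\cC=\bP(R)$, and let $\cD\subseteq\bP(R_s)$ consist of the modules
isomorphic to some $P_s$ with $P\in\cC$. Let $\cN\subseteq\NIL(R_s;X_s)$ be
the full subcategory of objects with underlying module in $\cD$.

Let $\cE$ be the category of pairs $(P,\nu)$ with $P\in\cC$ and
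$(P_s,\nu)\in\cN$. Its morphisms are the $R$-linear maps whose
localizations are morphisms in $\cN$. Exactness is tested in $\cC$.
\end{De}

Localization gives exact functors $L\colon\cE\to\cN$ and $\cC\to\cD$. They
commute with the forgetful functors $\cE\to\cC$ and $\cN\to\cD$ and with
the zero sections. We write $\widetilde K_i$ for the kernel of a forgetful
map, or equivalently the cokernel of the zero section.

\begin{Le}\label{ends}
For $i\geq0$ we have
\[
\widetilde K_i(\cE)\cong\zz[t,t^{-1}]\ot_{\zz[t]}\Nil_i(R;X),
\qquad
\widetilde K_i(\cN)\cong\Nil_i(R_s;X_s),
\]
where $t$ acts by $\sigma_s\colon(P,\nu)\mapsto(P,s\nu)$.
\end{Le}

\begin{proof}
Form the colimit of a sequence of copies of $\NIL(R;X)$ along $\sigma_s$.
Map the $k$-th copy to $\cE$ by $(P,\nu)\mapsto(P,\nu/s^k)$. For $P\in\cC$,
the functor $\mathrm{Hom}_R(P,-)$ commutes with localization. So every
structure map in $\cE$ has the form $\nu/s^k$. Likewise, an equation
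$\nu^N=0$ or $\nu'f=F(f)\nu$ which holds after localization already holds
after multiplying $\nu$ and $\nu'$ by a power of $s$. Thus the colimit is
equivalent to $\cE$, with the same exact sequences. This gives the first
isomorphism.

The subcategories $\cD\subseteq\bP(R_s)$ and $\cN\subseteq\NIL(R_s;X_s)$
are closed under extensions. They are cofinal, since we can add to
$(P,\nu)$ an object $(Q,0)$ with $P\op Q$ free. By the cofinality theorem
\cite[IV.6.4.1]{We2}, both inclusions induce bijections on $K_i$ for $i>0$
and injections on $K_0$. Finally, $\widetilde K_0(\cN)\to\Nil_0(R_s;X_s)$
is surjective, because adding $(Q,0)$ does not change a class in $\Nil_0$.
\end{proof}

It remains to compare $\cE$ with $\cN$. Call a morphism of $\cE$ or $\cC$ a
\emph{$w$-map} if its localization is an isomorphism. Let $\cE_k$ be the
category of chains $P_0\to\dots\to P_k$ of $w$-maps in $\cE$. By the five
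lemma it is closed under extensions among all chains, so it is an exact
category with the termwise exact sequences. Define $\cC_k$ in the same way,
and form $\widetilde K_i(\cE_k)$ with respect to $\cE_k\to\cC_k$.

\begin{Le}\label{const}
The inclusion of the constant chains induces a bijection
$\widetilde K_i(\cE)\to\widetilde K_i(\cE_k)$ for $i\geq0$.
\end{Le}

\begin{proof}
Evaluation at $P_0$ is a left inverse. To see that it is a right inverse on
$\widetilde K_i$, we repeat the proof of Lemma~\ref{swap}. For a chain
$(V,\nu_V)$, let $(U,\nu_U)$ be the constant chain on its first term. The
canonical morphism $a\colon U\to V$ is termwise a $w$-map. We can therefore
define a nilpotent structure map on $(U\op V)_s$ by
\[
\omega(u,v):=\big(\nu_U(u+a_s^{-1}v),\,0\big).
\]
The maps used in Lemma~\ref{swap} give exact sequences of exact
endofunctors of $\cE_k$,
\begin{gather*}
0\to(U,\nu_U)\to(U\op V,\omega)\to(V,0)\to0,\\
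0\to(U,0)\to(U\op V,\omega)\to(V,\nu_V)\to0.
\end{gather*}
By additivity, $(V,\nu_V)\mapsto(U,\nu_U)$ induces the identity on
$\widetilde K_i(\cE_k)$.
\end{proof}

We use Waldhausen's $S_\bullet$-construction. For an exact category $\cB$,
an object of $S_r\cB$ is an admissible flag of length $r$ with chosen
subquotients. The inclusion
$|\ob S_\bullet\cB|\to|\mathit{iso}\,S_\bullet\cB|$ is a homotopy
equivalence of connected spaces, and their $\pi_{i+1}$ is $K_i(\cB)$
\cite[Sections 1.4 and 1.9]{Wa2}. Let $wS_r\cE$ and $wS_r\cC$ be the
subcategories whose morphisms are the termwise $w$-maps.

\begin{Le}\label{lattice}
For every $r$, the localization functors $wS_r\cE\to\mathit{iso}\,S_r\cN$
and $wS_r\cC\to\mathit{iso}\,S_r\cD$ are homotopy equivalences.
\end{Le}

\begin{proof}
The second statement is the case $X=0$ of the first. By Quillen's Theorem~A
\cite[\S1]{Qu}, it suffices to show that for each flag $D\in S_r\cN$ the
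category of pairs $(P,\varphi)$, with $P\in wS_r\cE$ and
$\varphi\colon LP\to D$ an isomorphism, is contractible.

This category is nonempty. Indeed, the flag of modules underlying $D$
splits and has its subquotients in $\cD$. So it is isomorphic to the
localization of a flag in $\cC$, and we transport the structure maps along
this isomorphism. There is at most one morphism from one pair to another,
because projective $R$-modules embed in their localizations. Given
$(P,\varphi)$ and $(P',\varphi')$, the map $s^j\varphi'^{-1}\varphi$
carries each module of $P$ into the corresponding module of $P'$ when $j$
is large. Then $(P,s^j\varphi)$ maps to both pairs. So the category is
cofiltered, hence contractible.
\end{proof}

\begin{Th}\label{loc}
For all $i\in\zz$, localization induces an isomorphism
\[
\zz[t,t^{-1}]\ot_{\zz[t]}\Nil_i(R;X)\cong\Nil_i(R_s;X_s).
\]
\end{Th}

\begin{proof}
Let $i\geq0$, and let $Y_k$ be the homotopy fiber of
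$|\ob S_\bullet\cE_k|\to|\ob S_\bullet\cC_k|$. This map has a section, so
$Y_k$ is connected and $\pi_{i+1}Y_k=\widetilde K_i(\cE_k)$. By
Lemma~\ref{const}, all the degeneracies $Y_0\to Y_k$ are weak equivalences.
Hence $Y_0\simeq|Y_\bullet|$.

Realization preserves termwise homotopy fiber sequences with connected base
spaces \cite[Lemma 5.2]{Wa1}. Moreover, $\ob S_r\cE_k$ is the set of
$k$-simplices of the nerve of $wS_r\cE$, and likewise for $\cC$. Therefore
$|Y_\bullet|$ is the homotopy fiber of $|wS_\bullet\cE|\to|wS_\bullet\cC|$.
By Lemma~\ref{lattice}, localization identifies it with the homotopy fiber
of $|\mathit{iso}\,S_\bullet\cN|\to|\mathit{iso}\,S_\bullet\cD|$. So $L$
induces an isomorphism $\widetilde K_i(\cE)\cong\widetilde K_i(\cN)$, and
Lemma~\ref{ends} gives the claim.

For $i<0$, apply the case $i=0$ to $\Sigma^{-i}\zz\ot R$ and
$\Sigma^{-i}\zz\ot X$. The hypotheses persist because $\Sigma^{-i}\zz$ is
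flat over $\zz$, and suspension commutes with inverting $s$.
\end{proof}

\end{document}
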